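\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\FF}{\mathcal F}
\newcommand{\VV}{\mathcal V}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sm}{\setminus}

\begin{document}

\title[A different topology at each infinite place]
{Conjugate varieties with a different topology at each infinite place}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over every number field, we construct a simply connected surface whose transcendental lattices at distinct infinite places are not isomorphic. We deduce that simply connected affine surfaces, simply connected projective threefolds, rational fourfolds, and plane curves whose complements have cyclic fundamental group all detect the absolute Galois group up to complex conjugation.
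\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be a number field. A \emph{variety} over $K$ is a geometrically integral quasi-projective $K$-scheme. For an embedding $\sigma:K\to\C$, we write $X^\sigma$ for the resulting complex variety with its classical topology. We write $\sigma\sim\tau$ if $\tau=\sigma$ or $\tau=\bar\sigma$, that is, if $\sigma$ and $\tau$ define the same infinite place. In this case $X^\sigma$ and $X^\tau$ are homeomorphic. Thus the number of infinite places bounds the number of topological types among the conjugates of $X$.

The first non-homeomorphic conjugates are due to Serre~\cite{Serre}. Shimada~\cite[Theorems~2.1 and~3.4]{Shimada} showed that the transcendental lattice $T_X$ is a topological invariant of suitable open subvarieties of $X$. He obtained examples from singular abelian and $K3$ surfaces, where the lattices of the conjugates are governed by ring class fields of imaginary quadratic fields. Charles~\cite{Charles} distinguished conjugates by their real cohomology algebras. Schreieder~\cite{Schreieder} did so for simply connected projective varieties of dimension $\ge4$, defined over cyclotomic fields, and in every birational class of dimension $\ge10$. See also~\cite{SZ} for character varieties. To our knowledge, the constructions that detect \emph{every} element of $\operatorname{Gal}(\overline\Q/\Q)$ other than the identity and complex conjugation rely on large fundamental groups; see~\cite{BCG, GJ}.

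We prove that the transcendental lattice alone attains the upper bound, over every number field.

\begin{theorem}\label{thm:main}
For every number field $K$, there is a smooth projective elliptic surface $X$ over $K$ such that every $X^\sigma$ is simply connected and
$$
T_{X^\sigma}\cong T_{X^\tau}\quad\Longleftrightarrow\quad\sigma\sim\tau .
$$
These lattices are positive definite, they have the same rank and determinant, and the rank can be taken arbitrarily large.
\end{theorem}

In \S\ref{sec:app} we construct, over every $K$, the following objects with a different topology at each infinite place:
\begin{itemize}
\item a smooth affine surface, all of whose conjugates are homotopy equivalent to the same bouquet of $2$-spheres;
\item a simply connected smooth projective threefold, a smooth projective rational fourfold, and a smooth projective variety in any given birational class of dimension $\ge5$, all distinguished by their integral cohomology rings;
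\item an affine plane curve whose complement has fundamental group $\Z$.
\end{itemize}
Any $\gamma\in\operatorname{Gal}(\overline\Q/\Q)$ other than the identity and complex conjugation differs from both on some number field. Hence $\gamma$ changes the topology of an object of each of these kinds. The dimensions three and four are the least possible for simply connected and for rational projective varieties (Remark~\ref{rem:sharp}). Real cohomology cannot give such results (Proposition~\ref{prop:real}).

We use extremal elliptic surfaces. Degtyarev~\cite{Dk, Dt} proposed to distinguish such surfaces by their definite transcendental lattices, and computed these lattices from dessins d'enfants. In the series he examined, the lattice turned out to be independent of the dessin. Our main step is to find a Galois-stable class of dessins, large enough to encode every number field, in which the lattice determines the dessin up to reflection.

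\section{Transcendental lattices and triangulations}\label{sec:lattice}
For a smooth complex projective surface $X$, let $S_X\subset H^2(X,\Z)/\mathrm{torsion}$ be the N\'eron--Severi lattice and $T_X$ its orthogonal complement. We identify $H^2$ with $H_2$. We use the following case of~\cite[Theorem~2.1 and~(2.1)]{Shimada}.

\begin{theorem}[Shimada]\label{thm:Shimada}
Let $Y\subset X$ be a curve whose components generate a non-degenerate sublattice $S$. Then, modulo torsion, the image of $H_2(X\sm Y)$ in $H_2(X)$ is $S^\perp$. Hence $S^\perp$ is the quotient of $H_2(X\sm Y)$ by the radical of its intersection form.
\end{theorem}

A \emph{triangulation} is a decomposition of the oriented $2$-sphere obtained by gluing triangles along pairs of sides. We allow loops, multiple edges, and \emph{folded} triangles, which have two of their sides glued together. Let $\FF$ and $\VV$ be the sets of triangles and of vertices. The \emph{degree} $n_q$ of $q\in\VV$ is the number of corners at $q$.

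We call $J\in\C(z)$ \emph{admissible} if it is unramified outside $0,1728,\infty$, with all ramification indices equal to $3$ over $0$ and to $2$ over $1728$. Then $\P^1\sm J^{-1}(\infty)$ is a quotient of the upper half-plane by a torsion-free subgroup of $PSL_2(\Z)$, and the Farey tessellation descends to a triangulation $\Delta_J$. Its vertices are the poles of $J$, the order of the pole $q$ is $n_q$, and $\deg J=3|\FF|$. By the Riemann existence theorem, $J\mapsto\Delta_J$ is a bijection from admissible functions up to change of the coordinate $z$ to triangulations up to orientation-preserving isomorphism.

Let $\pi:X\to\P^1$ be a relatively minimal elliptic surface with a section $O$ and admissible $j$-invariant $J$, smooth outside $\VV$. It is simply connected, and its fibre over $q$ is of type $I_{n_q}$ or $I^*_{n_q}$. Let $\HH$ be the local system of first homology groups of the smooth fibres. Near $q$ it has a unique primitive subsystem $\LL_q$ of rank one, with monodromy $1$ for $I_{n_q}$ and $-1$ for $I_{n_q}^*$. The period map identifies the universal cover of $\P^1\sm\VV$ with the upper half-plane, so the Farey tessellation gives the following.
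\begin{itemize}
\item[(F1)] The three corners of a triangle, taken counterclockwise, have generators $a_1,a_2,a_3$ of their subsystems with $a_1+a_2+a_3=0$. The intersection numbers $\langle a_1,a_2\rangle=\langle a_2,a_3\rangle=\langle a_3,a_1\rangle=\pm1$ do not depend on the triangle.
\item[(F2)] If $a,a'$ are generators at the two ends of an edge, then $a+a'$ and $a-a'$ are generators at the two corners opposite to it.
\end{itemize}
We fix generators as in (F1) for each triangle. Let $G_q$ be the group of coinvariants of $\LL_q$; it is $\Z$ for $I_{n_q}$ and $\Z/2$ for $I_{n_q}^*$. Each corner at $q$ gives a generator of $G_q$. Sending a triangle to the sum of the generators given by its three corners, we obtain
$$
\partial=(\partial_q):\Z^{\FF}\to\textstyle\bigoplus_{q\in\VV}G_q .
$$
We give $\Z^\FF$ the form for which $\FF$ is an orthonormal basis.

The next proposition is a form of Degtyarev's computation by tripods~\cite{Dt}. We include a proof, since we need the cycles that occur in it.

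\begin{proposition}\label{prop:T}
Suppose that $p_g(X)>0$. Then $T_X\cong\Ker\partial$, and $O$ and the components of fibres span $S_X\otimes\Q$.
\end{proposition}

\begin{proof}
Let $S$ be generated by $O$ and the components of fibres, and put $T:=S^\perp$. Choose small discs $D_q$ around the vertices. Put $N:=\bigcup\pi^{-1}(D_q)$, and let $B\subset\P^1$ be the complement of the interiors of the discs. Then $B$ retracts onto the graph $\Gamma$ dual to $\Delta_J$. Since $\pi^{-1}(B)\sm O$ is a bundle of punctured tori over $B$, its second homology is $H_1(\Gamma,\HH)$. By Theorem~\ref{thm:Shimada}, the natural map $c\mapsto[c]$ from this group to $H_2(X)$ has image $T$.

Let $c\in H_1(\Gamma,\HH)$. In a triangle $t$, write the coefficient of $c$ on the half-edge running from the centre to the side $ij$ as $x_{ij}a_i+x_{ji}a_j$. By (F1), the cycle condition at the centre says that
$$
x_{12}+x_{13}=x_{21}+x_{23}=x_{31}+x_{32}=:m_t .
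$$
Collecting the terms that belong to the corners at $q$, we write $c=\sum c_q$, where $c_q$ is a chain with coefficients in $\LL_q$ on the boundary circle of the cell dual to $q$. The boundary of $c_q$ is the sum, over the corners $(t,i)$ at $q$, of $-m_ta_i$ placed at the centre of $t$. For a given $m\in\Z^\FF$, a chain with this boundary exists if and only if $\partial_qm=0$. If such chains exist for all $q$, their sum is a cycle by (F1). Hence $c\mapsto m=m(c)$ maps $H_1(\Gamma,\HH)$ onto $\Ker\partial$.

Let $\theta_t$ be the chain formed by three arcs from the centre of $t$ through its corners to $\partial B$, with coefficients $a_1,a_2,a_3$. It defines a relative $2$-cycle of $(X,N)$. Its boundary circles are null-homologous in $N$, so it can be closed to a class $[t]\in H_2(X)$, well defined modulo $S$. The chain $c-\sum m_t\theta_t$ is a sum of relative cycles of the annuli between $\partial D_q$ and the boundaries of the dual cells, taken modulo $\partial D_q$. These are null-homologous. Thus $[c]$ and $\sum m_t[t]$ have the same image in $H_2(X,N)$, and
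\begin{equation}\label{eq:expand}
[c]\equiv\textstyle\sum_t m_t[t]\pmod S .
\end{equation}

Now move the centre of $\theta_t$ towards the first corner. Then $\theta_t$ crosses $\Gamma$ exactly twice, on the half-edges $12$ and $13$, with opposite signs. Up to a universal sign, the intersection number of $[c]$ and $[t]$ is therefore
$$
\langle x_{12}a_1+x_{21}a_2,a_2\rangle-\langle x_{13}a_1+x_{31}a_3,a_3\rangle=\langle a_1,a_2\rangle\,m_t .
$$
So there is a sign $\varepsilon$, independent of $t$ and $c$, with
\begin{equation}\label{eq:pair}
([c],[t])=\varepsilon\,m_t .
\end{equation}
By~\eqref{eq:expand} and~\eqref{eq:pair}, the map $[c]\mapsto m(c)$ is an isomorphism $T\to\Ker\partial$ that multiplies the form by $\varepsilon$. Since $T\supset T_X$ contains a positive vector, $\varepsilon=1$. The Hodge index theorem now gives $T\cap S_X=0$, and hence $T=T_X$.
\end{proof}

\section{A reconstruction theorem}\label{sec:rec}
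We name a triangle by listing the vertices at its corners. A \emph{block} is a bigon with vertices $u,v$, triangulated as follows. The two sides of the bigon are sides of a triangle $uuv$. The third side of $uuv$ is a loop, to which a triangle $uuu$ is glued. To the other two sides of $uuu$ we glue folded triangles $uup$ and $uup'$, where $p$ and $p'$ have degree $1$.

Take two triangles $uvw$ glued along all their sides, and replace the edge $uv$ by a block. We obtain a triangulation $\Delta_0$ in which $u,v,w,p,p'$ have degrees $11,3,2,1,1$.

\begin{lemma}\label{lem:J0}
Let $J_0$ be the admissible function of $\Delta_0$, normalized so that $v,u,w$ are $0,1,\infty$. Then $J_0\in\Q(z)$.
\end{lemma}

\begin{proof}
We show that $\Delta_0$ is the only triangulation with these degrees. Then $J_0$ is fixed by every automorphism of $\C$.

A loop separates the sphere, so it is a side of two distinct triangles, and its vertex has degree $\ge4$. Hence all loops are based at $u$. The vertices of degree $1$ lie in folded triangles $uup$ and $uup'$. The other four triangles contain three corners at $v$ and two at $w$, and none has two corners at $v$ or two at $w$. So there is an edge $vw$. It is a side of two triangles $uvw$, which are also glued along $uw$ because $n_w=2$. The remaining triangles are $uuv$ and $uuu$. As $n_v=3$, the triangle $uuv$ is glued to both triangles $uvw$, and the three form a disc bounded by a loop. By connectedness, this disc and the two folded triangles are glued to the three sides of $uuu$. The result is $\Delta_0$.
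\end{proof}

A \emph{Belyi function} is a non-constant $\beta\in\C(z)$ unramified outside $0,1,\infty$. Let $\Sigma_\beta$ be the triangulation with $1$-skeleton $\beta^{-1}(\P^1(\R))$. Its vertices over $0,1,\infty$ are said to be of \emph{type} $v,u,w$, respectively. The function $J_0\circ\beta$ is admissible. Its triangulation $\Delta_\beta$ is the pull-back of $\Delta_0$, so it is obtained from $\Sigma_\beta$ by replacing every edge of type $uv$ by a block. The new vertices are said to be of type $p$. (Composition with a fixed Belyi function over $\Q$ is a standard device; see~\cite{Wood}.)

We call $\beta$ \emph{barycentric} if $\beta=\psi\circ b$, where $b$ is a Belyi function and
$$
\psi(z):=\frac{4(z^2-z+1)^3}{27z^2(z-1)^2}.
$$
Then $\Sigma_\beta$ is the barycentric subdivision of $\Sigma_b$, and hence a simplicial complex. Its vertices of types $u$ and $v$ lie on two and three edges of type $uv$, respectively. In $\Delta_\beta$ we have
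\begin{equation}\label{eq:degrees}
n_u=22,\quad n_v=9,\quad n_w\in4\Z,\quad n_p=1,\quad |\FF|=36\deg b,\quad|\VV|=18\deg b+2 .
\end{equation}

\begin{lemma}\label{lem:twist}
Let $\beta$ be barycentric and defined over a subfield $k$ of $\C$. There are elliptic surfaces $X_\beta$ and $X_\beta^*$ over $k$ as in \S\ref{sec:lattice}, with $j$-invariant $J_0\circ\beta$ and $p_g>0$, whose fibres over all $q\in\VV$ are of type $I_{n_q}$ and $I^*_{n_q}$, respectively.
\end{lemma}

\begin{proof}
Take any elliptic curve over $k(z)$ with this $j$-invariant. By admissibility, the fibres of its minimal model are of type $I_n$ or $I_n^*$ with $n\ge0$. If $s$ of them are starred, the Euler number is $108\deg b+6s$. It is divisible by $12$, so $s$ is even. A quadratic twist over $k(z)$ exchanges $I_n$ and $I_n^*$ exactly on any prescribed Galois-stable set of even cardinality. Twisting at the starred fibres gives $X_\beta$. Twisting $X_\beta$ at $\VV$ gives $X_\beta^*$. Both have $p_g\ge9\deg b-1$.
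\end{proof}

For a binary linear code $\mathcal C\subset\F_2^n$, let $L(\mathcal C)\subset\Z^n$ be its inverse image. The next lemma is well known for doubly even codes~\cite{KKM}; see also~\cite{Kondo}.

\begin{lemma}\label{lem:code}
If $L(\mathcal C)\cong L(\mathcal C')$, then $\mathcal C$ and $\mathcal C'$ differ by a permutation of coordinates.
\end{lemma}

\begin{proof}
Put $L:=L(\mathcal C)$, and let $R$ be the set of $r\in L$ with $(r,r)=4$ and $(r,L)\subset2\Z$. The reflection in any $r\in R$ preserves $L$. Call a set of $n$ mutually orthogonal pairs $\pm r$ in $R$ a \emph{frame}. The vectors $\pm2e_i$ form the standard frame.

Let $A,A'$ be frames and $r'\in A'\sm A$. There is $r\in A$ with $(r,r')>0$. Then $(r,r')=2$, $r\notin A'$ and $r-r'\in R$. The reflection in $r-r'$ exchanges $r$ and $r'$ and fixes $A\cap A'$ pointwise. By induction, the isometries of $L$ act transitively on frames. Hence some isometry $L(\mathcal C)\to L(\mathcal C')$ preserves the standard frames. It is a signed permutation, and we reduce it modulo $2$.
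\end{proof}

For a barycentric $\beta$, let $N_\beta$ be the $\F_2$-vector space whose basis is the set of vertices of types $u$ and $v$. For a vertex $w$ of type $w$, put
$$
E_w:=\{\,u+v\mid uvw\text{ is a triangle of }\Sigma_\beta\,\}\subset N_\beta .
$$

\begin{lemma}\label{lem:link}
Let $\beta,\beta'$ be barycentric. Let $\lambda:N_\beta\to N_{\beta'}$ be induced by a type-preserving bijection of the bases. Suppose that there is a bijection $w\mapsto w'$ between the vertices of type $w$ such that each $E_{w'}$ is a translate of $\lambda(E_w)$. Then $\beta=\beta'\circ\mu$ or $\beta=\overline{\beta'}\circ\mu$ for a M\"obius transformation $\mu$, where the bar conjugates the coefficients.
\end{lemma}

\begin{proof}
Write $E_{w'}=\lambda(E_w)+\nu$, and split $\nu=\nu_1+\nu_2$ into its parts of types $u$ and $v$. The link of $w$ is a cycle of length $\ge4$ whose vertices alternate in type. For each vertex $u$ of type $u$ in it, $\lambda(u)+\nu_1$ is a basis vector. So either $\nu_1=0$, or the link has exactly two such vertices $u_1,u_2$ and $\nu_1=\lambda(u_1+u_2)$. The same holds for $\nu_2$. If $\nu\neq0$, the link is therefore a $4$-cycle, $E_w=\{u_1,u_2\}+\{v_1,v_2\}$, and translation by $\nu$ preserves $\lambda(E_w)$. In all cases $E_{w'}=\lambda(E_w)$.

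Our bijections thus form a type-preserving simplicial isomorphism $\Sigma_\beta\to\Sigma_{\beta'}$. After replacing $\beta'$ by $\overline{\beta'}$ if necessary, it preserves orientation. It then matches the triangles lying over the upper half-plane, and so defines an isomorphism of the two branched coverings.
\end{proof}

\begin{theorem}\label{thm:torelli}
Let $\beta,\beta'$ be barycentric.

{\rm(1)} The lattice $T_{X_\beta^*}$ is positive definite of rank $|\FF|$ and determinant $4^{|\VV|}$. The lattice $S_{X_\beta^*}$ is generated by $O$ and the components of fibres.

{\rm(2)} If $T_{X^*_\beta}\cong T_{X^*_{\beta'}}$, then $\beta=\beta'\circ\mu$ or $\beta=\overline{\beta'}\circ\mu$ for a M\"obius transformation $\mu$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:T}, $T_{X_\beta^*}\cong L(\mathcal C)$, where $\mathcal C$ is the kernel of the map $\bar\partial:\F_2^\FF\to\F_2^\VV$ that sends a triangle to the sum of its three vertices. The values of $\bar\partial$ on $\FF$ are as follows:
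$$
\begin{array}{c|cccc}
\text{triangle}& uup& uuu& uuv& uvw\\ \hline
\text{value}& p& u& v& u+v+w\\
\text{number of triangles with this value}&1&2&3&1
\end{array}
$$
In particular $\bar\partial$ is surjective, and the determinant is $4^{|\VV|}$. By unimodularity, this is also $|\det S_{X_\beta^*}|$. Each fibre $I_n^*$ contributes $4$ to the determinant of the sublattice generated by $O$ and the components of fibres, so this sublattice has index $1$. This proves (1).

In (2), Lemma~\ref{lem:code} gives a bijection $\FF\to\FF'$ carrying $\mathcal C$ to $\mathcal C'$. It induces an isomorphism $\lambda:\F_2^\VV\to\F_2^{\VV'}$ compatible with $\bar\partial$. By the last row of the table, $\lambda$ maps vertices of type $u$ to vertices of type $u$, and likewise for $v$. So $\lambda(N_\beta)=N_{\beta'}$. Modulo $N_\beta$, the non-zero values of $\bar\partial$ on $\FF$ are the vertices of type $p$, each taken once, and those of type $w$, each taken at least four times. Hence there is a bijection $w\mapsto w'$ such that $\lambda(w)\equiv w'$ modulo $N_{\beta'}$ and the triangles at $w$ correspond to those at $w'$. Thus $w'+E_{w'}=\lambda(w)+\lambda(E_w)$, and Lemma~\ref{lem:link} applies.
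\end{proof}

\section{Arithmetic of Belyi functions}\label{sec:arith}
The following lemma adapts Lenstra's proof that the Galois action on plane trees is faithful~\cite{Schneps}.

\begin{lemma}\label{lem:Lenstra}
There is a barycentric $\beta\in K(z)$ of arbitrarily large degree with the following property: if $\beta^\sigma=\beta^\tau\circ\mu$ for a M\"obius transformation $\mu$, then $\sigma=\tau$.
\end{lemma}

\begin{proof}
Write $K=\Q(\alpha)$ with $\alpha\ne0,1$, and choose $f\in K[z]$ with derivative $z(z-1)^2(z-\alpha)^3$. By Belyi's algorithm~\cite{Belyi}, there is a non-constant $g\in\Q[z]$ whose finite critical values lie in $\{0,1\}$, and which maps the finite critical values of $f$ into $\{0,1\}$. We may replace $g$ by any power of it. Put $b:=g\circ f$ and $\beta:=\psi\circ b$.

Suppose that $\beta^\sigma=\beta^\tau\circ\mu$. Since $\psi$ is a Galois covering, $b^\sigma=\lambda\circ b^\tau\circ\mu$ for a M\"obius transformation $\lambda$. The polynomial $b$ has at least three finite critical points, so $\infty$ is its only totally ramified point. Hence $\lambda$ and $\mu$ are affine, and
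$$
g\circ f^\sigma=(\lambda\circ g)\circ(f^\tau\circ\mu).
$$
Let $f_1,f_2$ be the monic multiples of $f^\sigma$ and $f^\tau\circ\mu$, and put $k:=\deg g$. Comparing the two sides gives $\deg(f_1^k-f_2^k)\le7(k-1)$. As $\sum_i f_1^if_2^{k-1-i}$ has degree $7(k-1)$, the difference $f_1-f_2$ is constant. So $\mu$ maps the critical points of $f^\sigma$ to those of $f^\tau$, preserving multiplicities. It fixes $0$ and $1$, hence is the identity, and $\sigma(\alpha)=\tau(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\beta$ as in Lemma~\ref{lem:Lenstra}, and let $X:=X_\beta^*$, which is defined over $K$ by Lemma~\ref{lem:twist}. If $T_{X^\sigma}\cong T_{X^\tau}$, then Theorem~\ref{thm:torelli}(2) shows that $\beta^\sigma$ is $\beta^\tau\circ\mu$ or $\beta^{\bar\tau}\circ\mu$. Hence $\sigma\sim\tau$. Conversely, complex conjugation is an orientation-preserving diffeomorphism $X^\sigma\to X^{\bar\sigma}$ that matches the N\'eron--Severi lattices. The other assertions follow from Theorem~\ref{thm:torelli}(1) and~\eqref{eq:degrees}.
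\end{proof}

\section{Applications}\label{sec:app}
In this section, $K$ is an arbitrary number field, $\beta$ is as in Lemma~\ref{lem:Lenstra}, and $X:=X_\beta^*$.

\begin{theorem}\label{thm:affine}
There is a smooth affine surface $U$ over $K$ such that all $U^\sigma$ are homotopy equivalent to the same bouquet of $2$-spheres, while $U^\sigma$ and $U^\tau$ are homeomorphic only if $\sigma\sim\tau$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:torelli}(1), the Picard group of $X_{\overline K}$ has a basis consisting of $O$, a fibre $F$, and the components $\Theta_j$ of fibres that do not meet $O$. The Galois group fixes the first two classes and permutes the others. Let $H=aO+a'F+\sum c_j\Theta_j$ be an invariant ample class. Then $a>0$, and after adding a positive multiple of $F$ we may assume $\gcd(a,a')=1$. There is then $G\in\Z O+\Z F$ such that $H$, $G$ and the $\Theta_j$ form a basis. For large $n$, the classes
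$$
nH+G,\qquad(n+1)H+G,\qquad nH+\Theta_j
$$
form a Galois-stable basis of very ample classes. Each is represented by a divisor defined over the fixed field of its stabilizer. The product of their linear systems therefore descends to a product of Weil restrictions of projective spaces, in which $K$-points are dense. So these classes have members $Y_1,\dots,Y_m$, permuted by the Galois group, that are smooth, irreducible, and form a normal crossing divisor. Put $U:=X\sm\bigcup Y_i$.

Nori~\cite[Proposition~3.27]{Nori} proved that the complement of a normal crossing union of smooth curves of positive self-intersection in a simply connected smooth projective surface has abelian fundamental group. The group $H_1(U^\sigma)$ is the cokernel of the map $H_2(X^\sigma)\to\Z^m$ given by intersection with the $Y_i$. It vanishes, because the $Y_i$ form a basis of a primitive sublattice of a unimodular lattice. Thus $U^\sigma$ is simply connected. Being an affine surface, it is homotopy equivalent to a $2$-complex, hence to a bouquet of $2$-spheres. Their number is determined by the Euler number, which does not depend on $\sigma$.

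By Theorem~\ref{thm:Shimada}, a homeomorphism $U^\sigma\to U^\tau$ identifies $T_{X^\sigma}$ with $T_{X^\tau}$ up to the sign of the form. Both are positive definite, so Theorem~\ref{thm:main} gives $\sigma\sim\tau$.
\end{proof}

The idea of recording data in a cohomology ring by blowing up is due to Voisin~\cite{Voisin}, and was applied to conjugate varieties in~\cite{Charles, Schreieder}.

\begin{theorem}\label{thm:three}
There is a smooth projective threefold $Z$ over $K$ such that every $Z^\sigma$ is simply connected, and the graded rings $H^*(Z^\sigma,\Z)$ and $H^*(Z^\tau,\Z)$ are isomorphic only if $\sigma\sim\tau$.
\end{theorem}

\begin{proof}
Let $Y_i$ be as in the previous proof. Choose distinct points $z_i\in\P^1(\overline K)$ that the Galois group permutes in the same way as the $Y_i$. Let $Z$ be the blow-up of $X\times\P^1$ along the disjoint curves $Y_i\times\{z_i\}$. Its conjugates are simply connected. We fix $\sigma$, omit it from the notation, and recover $T_X$ from the ring.

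We have $H^2(Z)=H^2(X)\oplus\Z h\oplus\bigoplus\Z E_i$, where $h$ comes from $\P^1$ and the $E_i$ are the exceptional divisors. For $\xi=x_0+s_0h+\sum a_iE_i\in H^2(Z,\Q)$, consider the quadratic form $\eta\mapsto\xi\eta^2$. Its value at $\eta=x+sh+\sum e_iE_i$ is
$$
s_0(x,x)+2s(x_0,x)-2\sum a_ie_i(Y_i,x)-\sum e_i^2\bigl((x_0,Y_i)+a_iY_i^2\bigr).
$$
Suppose that it has rank $\le2$. Restriction to $H^2(X)$ gives $s_0=0$. The form then vanishes on $H^2(X)$, so its rank is at least twice the dimension of the span of $x_0$ and the $a_iY_i$. If some $a_i\neq0$, it follows that $\xi\in\Q Y_i+\Q E_i$. If all $a_i=0$ and $x_0\ne0$, the rank is $2+\#\{i\mid(x_0,Y_i)\neq0\}$, which equals $2$ exactly when $x_0\in T_X\otimes\Q$.

Hence the set of $\xi$ of rank $\le2$ contains $T_X\otimes\Q$, and the rest of it lies in finitely many planes. As $\rank T_X>2$, the subspace $T_X\otimes\Q$ is the largest linear subspace in this set. So the ring determines the subgroup $T_X\subset H^2(Z)$. The product of $x,y\in T_X$ is $(x,y)$ times the primitive class $[\mathrm{pt}\times\P^1]$. This determines the form up to sign, and positivity fixes the sign.
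\end{proof}

\begin{theorem}\label{thm:bir}
Let $M$ be $\P^4$, or any smooth projective variety over $K$ of dimension $\ge5$. There is a smooth projective variety $M'$ over $K$, birational to $M$ over $K$, such that the graded rings $H^*(M'^\sigma,\Z)$ and $H^*(M'^\tau,\Z)$ are isomorphic only if $\sigma\sim\tau$.
\end{theorem}

\begin{proof}
Put $d:=\dim M$, and choose $X$ with $\rank T_{X^\sigma}>b_4(M)$. Blow up a closed point of $M$, which we take to be rational if $M=\P^4$. Let $K'$ be its residue field. The exceptional divisor $\P^{d-1}_{K'}$ contains a surface birational to $X_{K'}$. By embedded resolution, its strict transform $X'$ becomes smooth after blowing up points and smooth curves. Choose a curve on $X'$ whose geometric components span the geometric N\'eron--Severi group. Blow up points until this curve is smooth, and then blow up the curve. Now the N\'eron--Severi group of $X'$ is spanned by restrictions of exceptional divisors. Finally blow up $X'$, and call the result $M'$.

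We fix $\sigma$, omit it from the notation, and ignore torsion. The last centre is a disjoint union of surfaces $X_1,\dots,X_r$ birational to $X$, so $T_i:=T_{X_i}\cong T_X$. Let $E_i$ be the exceptional divisor over $X_i$. Let $\iota_i:H^2(X_i)\to H^4(M')$ be pull-back to $E_i$ followed by push-forward. Let $D^*\subset H^*(M',\Q)$ be the subalgebra generated by the classes of all exceptional divisors. Apart from the $T_i$, the even rational cohomology of every centre is spanned by restrictions of products of earlier exceptional divisors. The blow-up formula therefore gives
\begin{equation}\label{eq:blowup}
H^{2k}(M',\Q)=H^{2k}(M,\Q)+D^{2k}+\textstyle\sum_iE_i^{k-2}\,\iota_i(T_i\otimes\Q)\qquad(2\le k\le d-2).
\end{equation}
Classes of positive degree from $M$ restrict to zero on all exceptional divisors. Put
$$
P(M'):=\{\,y\in H^4(M')\mid y\,\xi_1\cdots\xi_{d-2}=0\ \text{ for all }\xi_1,\dots,\xi_{d-2}\in H^2(M')\,\},
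$$
and define $P(M)$ in the same way. We claim that
\begin{equation}\label{eq:P}
P(M')=P(M)\oplus\textstyle\bigoplus_i\iota_i(T_i).
\end{equation}
Every class in $H^2(M')$ has algebraic restriction to $E_i$, so $\iota_i(T_i)\subset P(M')$. Clearly $P(M)\subset P(M')$. Conversely, decompose $y\in P(M')$ by~\eqref{eq:blowup}, and let $y_D$ be its part in $D^4$. Then $y_D$ is orthogonal to $D^{2d-4}$, because $y$ and its other parts are. It is orthogonal to $H^{2d-4}(M)$. It is also orthogonal to $E_i^{d-4}\iota_i(T_i)$, because $\iota_i(T_i)\subset P(M')$. By~\eqref{eq:blowup} and Poincar\'e duality, $y_D=0$. This proves~\eqref{eq:P} over $\Q$. It holds over $\Z$ because $H^4(M)\oplus\bigoplus\iota_i(H^2(X_i))$ is a direct summand of $H^4(M')$.

Products of different summands of~\eqref{eq:P} vanish. For $x,y\in T_i$, we have $\iota_i(x)\iota_i(y)=(x,y)\gamma_i$, where $\gamma_i\in H^8(M')$ is supported on $E_i$ and $\gamma_iE_i^{d-4}=\pm1$. For a linear form $\ell$ on $H^8(M')$, consider the bilinear form $\ell(yy')$ on $P(M')$. Suppose that its rank equals $\rank T_X$. Since $\rank P(M)<\rank T_X$, exactly one $\ell(\gamma_i)$ is non-zero and the form vanishes on $P(M)$. Its non-degenerate quotient is then $T_X$ with the form multiplied by $\ell(\gamma_i)$.

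Such an $\ell$ exists, namely the product with $E_1^{d-4}$; for $M=\P^4$ we use that $P(M)=0$ and $r=1$. Thus an isomorphism of rings identifies $T_{X^\sigma}$ and $T_{X^\tau}$ up to a scalar factor. Both are positive definite with the same determinant, so the factor is $1$.
\end{proof}

\begin{remark}\label{rem:sharp}
Two conjugate smooth projective surfaces that are both simply connected have intersection forms of the same rank, signature and parity. They are homeomorphic by the theorems of Donaldson and Freedman. A smooth projective rational threefold is simply connected, has torsion-free homology, and satisfies $H^2=\operatorname{Pic}$. Its cubic form, $b_3$, $w_2$ and $p_1$ are thus invariant under conjugation, and they determine the diffeomorphism type~\cite{Jupp}. So the dimension in Theorem~\ref{thm:three}, and that of $\P^4$ in Theorem~\ref{thm:bir}, cannot be lowered. We do not decide whether Theorem~\ref{thm:bir} holds for every fourfold $M$.
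\end{remark}

We turn to plane curves. Shimada's examples~\cite[\S5]{Shimada} are pairs of sextics. Conjugate curves over cyclotomic fields with abelian groups and different topology appear in~\cite{ACM}, and a faithful Galois action on equisingular families appears in~\cite{LP}.

\begin{theorem}\label{thm:curves}
There is a geometrically irreducible curve $C:x^3+A(z)x+B(z)=0$, with $A,B\in K[z]$, such that $\pi_1(\C^2\sm C^\sigma)\cong\Z$ for all $\sigma$, while the pairs $(\C^2,C^\sigma)$ and $(\C^2,C^\tau)$ are homeomorphic only if $\sigma\sim\tau$.
\end{theorem}

Adding the line at infinity, we obtain conjugate projective curves with group $\Z$, any two of which at distinct infinite places form an arithmetic Zariski pair.

\begin{proof}
We use the semistable surface $X_\beta$. Change the coordinate $z$ over $K$ so that the fibre $F_\infty$ is smooth. Let $W:y^2=x^3+A(z)x+B(z)$ be a minimal Weierstrass equation, and let $C$ be its branch curve. We fix $\sigma$ and omit it from the notation; primes refer to $\tau$.

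\smallskip
\emph{Step 1: the group.} The argument is of the kind used in~\cite{Dk, Dt}. Fix a block, and a base point $z_0$ near its vertex $u$. By the Zariski--van Kampen theorem, $\pi_1(\C^2\sm C)$ is the quotient of the free group $\pi_1(\{z=z_0\}\sm C)$ by the braid monodromy relations. Isotopy classes of arcs joining two of the three roots correspond to primitive vectors of $\HH_{z_0}$ up to sign, and half-twists correspond to transvections. A path from $z_0$ to a vertex $q$ gives such an arc, and the monodromy around $q$ is the $n_q$-th power of its half-twist.

Number the edges issuing from $u$ consecutively by $k\in\Z$, winding around $u$. Let $\kappa_k$ be the arc given by the far end of the $k$-th edge. By (F1) and (F2), we can choose the direction of numbering and a geometric basis $\alpha_1,\alpha_2,\alpha_3$ so that the half-twist of $u$ is
$$
\delta:(\alpha_1,\alpha_2,\alpha_3)\mapsto(\alpha_1\alpha_2\alpha_1^{-1},\alpha_1,\alpha_3),
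$$
$\kappa_0$ is the standard arc between the last two roots, and $\kappa_k=\delta^k\kappa_0$. Put $\omega_k:=\delta^k(\alpha_2)$. Then $\omega_1=\alpha_1$ and $\omega_{k+1}\omega_k=\alpha_1\alpha_2$.

The edges $up$ and $up'$ of the block are three corners apart, so we may give them the numbers $0$ and $3$. As $p$ and $p'$ have degree $1$, they yield the relations $\omega_0=\alpha_3=\omega_3$. The vertex $u$ yields $\omega_{22}=\omega_0$. In the quotient group, each of $\omega_k,\omega_{k+1}$ determines the other, so the sequence $(\omega_k)$ has periods $3$ and $22$. It is therefore constant, and the group is cyclic. Since $H_1(\C^2\sm C)$ is free on the components of $C$, the group is $\Z$ and $C$ is irreducible.

\smallskip
\emph{Step 2: the map $\partial$.} Fix a generator of each $G_q\cong\Z$, and denote it by $q$. Every corner then has a sign. Define the sign of a side of a triangle as the product of the signs of its two corners. By (F2), two sides that are glued together have opposite signs.

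Define $s_q\in\Z^\FF$ by $(s_q,m)=\partial_qm$. The number $(s_q,s_{q_1})$ is a sum over ordered pairs of corners of a common triangle. The terms from pairs of distinct corners cancel along the edges. Hence the $s_q$ are mutually orthogonal, and $(s_q,s_q)=n_q$.

In a block, the sign rule gives successively $\partial(uup)=\pm p$, $\partial(uuu)=\pm3u$ and $\partial(uuv)=\pm v$. The two triangles on an edge $uw$ have images $\pm(u+w)$ and $\pm(u-w)$ modulo vertices of type $v$. So the image of $\partial$ contains $2u$, hence $u$ and $w$. Thus $\partial$ is surjective, and we choose $m^q\in\Z^\FF$ with $\partial m^q=q$.

Put $T:=T_{X_\beta}=\Ker\partial$, and let $T^\vee$ be its dual. The orthogonal projection of $m^q$ to $T\otimes\Q$ is
$$
g_q:=m^q-s_q/n_q\in T^\vee,\qquad\text{and}\qquad(g_q,g_q)\equiv-1/n_q\pmod\Z .
$$
In particular, $g_q$ has order at least $n_q$ in $T^\vee/T$.

\smallskip
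\emph{Step 3: topological invariants.} A homeomorphism $(\C^2,C)\to(\C^2,C')$ lifts to the double coverings of the complements, which are unique by Step~1. The lift extends to a homeomorphism $W\to W'$. The surface $W$ has one singular point over each vertex $q$ with $n_q\ge2$. We denote it by $q$ too. It is of type $A_{n_q-1}$, so $H_2(W,W\sm q)\cong\Z/n_q$. The homeomorphism therefore gives a bijection $q\mapsto q'$ of these vertices that preserves degrees, and hence types by~\eqref{eq:degrees}.

The smooth locus $W^\circ$ is the complement in $X_\beta$ of $O$, $F_\infty$, and the components of fibres not meeting $O$. By Theorem~\ref{thm:Shimada} and Proposition~\ref{prop:T}, the homeomorphism induces an isometry $\varphi:T\to T'$; orientation is preserved since both lattices are positive definite.

Put $W_q:=W^\circ\cup\{q\}$, and let $\widetilde W_q\subset X_\beta$ be its inverse image. A class in $H_2(W_q)$ restricts to a Borel--Moore class on $W^\circ$, and so defines a linear form on $H_2(W^\circ)$. The class lifts to $H_2(\widetilde W_q)$, since the exceptional set is simply connected. Hence the linear form factors through $T$. These forms make up a group $T_q$ with $T\subset T_q\subset T^\vee$, and $\varphi(T_q)=T'_{q'}$. The exact sequence of the pair $(W_q,W^\circ)$ gives $|T_q/T|\le n_q$.

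Consider the chain $\sum m^q_t\theta_t$, with $\theta_t$ as in the proof of Proposition~\ref{prop:T} and with arcs avoiding $\infty$. For every $q_1\ne q$ it can be closed up over $\partial D_{q_1}$, because $\partial_{q_1}m^q=0$. At $q$ it can be closed up in $\pi^{-1}(D_q)\sm O$. We obtain a cycle in $\widetilde W_q$ whose linear form is $g_q$, by~\eqref{eq:pair}. Therefore $T_q/T$ is cyclic of order $n_q$, generated by $g_q$.

It follows that $\varphi(g_q)\equiv\varepsilon_qg'_{q'}$ modulo $T'$ for some integer $\varepsilon_q$. Comparing norms gives $\varepsilon_q^2\equiv1\pmod{n_q}$. Let $\mathcal Q$ be the set of vertices of type $u$ or $v$. For $q\in\mathcal Q$ we have $n_q=22$ or $9$, so we can take $\varepsilon_q=\pm1$.

\smallskip
\emph{Step 4: reconstruction.} Put
$$
\Lambda:=\{\,m\in\Z^\FF\mid\partial_qm=0\text{ for all }q\notin\mathcal Q\,\}.
$$
This lattice is generated by $T$ and the vectors $m^q=g_q+s_q/n_q$ for $q\in\mathcal Q$. By Step~3, setting $\varphi(s_q):=\varepsilon_qs'_{q'}$ for $q\in\mathcal Q$ extends $\varphi$ to an isometry $\Lambda\to\Lambda'$.

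The lattice $\Lambda$ is the orthogonal sum of the span of the triangles $uuu$ and $uuv$, and of one lattice $\Lambda_w$ for each vertex of type $w$. Here $\Lambda_w$ is the orthogonal complement of $s_w$ in the span of the $n_w$ triangles at $w$. It is a root lattice of type $A_{n_w-1}$. The decomposition of a definite lattice into indecomposable summands is unique, so $\varphi(\Lambda_w)=\Lambda'_{w''}$ for some bijection $w\mapsto w''$.

Every isometry of $A_{n-1}\subset\Z^n$ is, up to sign, a permutation of the coordinates. So there is a bijection $t\mapsto t'$ from the triangles at $w$ to those at $w''$ such that $\varphi$ maps each root $\pm t_1\pm t_2$ to a root $\pm t'_1\pm t'_2$. Pair these roots with $s_q$ and $s'_{q'}$ for $q\in\mathcal Q$, and reduce modulo $2$. We find that $E_{w''}$ is a translate of $\lambda(E_w)$, where $\lambda$ is induced by $q\mapsto q'$. Lemmas~\ref{lem:link} and~\ref{lem:Lenstra} now give $\sigma\sim\tau$.
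\end{proof}

Finally, we show that $\Z$ cannot be replaced by $\R$ in Theorems~\ref{thm:three} and~\ref{thm:bir}. The proof uses standard arguments on Hodge structures.

\begin{proposition}\label{prop:real}
Let $M$ be a smooth complex projective variety, and let $\gamma$ be an automorphism of $\C$ that is the identity on every CM number field. Then $H^*(M,\R)$ and $H^*(M^\gamma,\R)$ are isomorphic graded algebras.
\end{proposition}

\begin{proof}
Let $H,H'$ be the rational cohomology algebras, and let $\omega,\omega'$ be conjugate ample classes. Let $G$ be the algebraic group over $\Q$ of graded algebra automorphisms of $H$ that fix $\omega$. Let $\mu$ be the cocharacter of $G_\C$ acting by $z^{p-q}$ on $H^{p,q}$, and define $\mu'$ likewise. The Lefschetz decomposition gives a bilinear form $Q$, defined by the product and $\omega$, such that $Q(\mu(i)x,\bar y)$ is a positive definite hermitian form. The group $G(\C)$ is stable under adjoints, so $G$ is reductive. The centralizer of $\mu(i)$ in $G(\R)$ is compact.

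A maximal torus of $G_\R$ containing $\mu(S^1)$ is therefore compact. It is $G(\R)$-conjugate to a torus defined over $\Q$~\cite[\S7.1]{PR}. Complex conjugation acts by $-1$ on the cocharacters of the latter torus, which therefore splits over a CM field. Hence $\gamma(\mu)$ is $G(\C)$-conjugate to $\mu$.

Conjugation gives a $\gamma$-linear isomorphism of the bigraded algebras $\bigoplus H^q(\Omega^p)$ of $M$ and $M^\gamma$. After rescaling by degree, it maps $\omega$ to $\omega'$. Composed with $1\otimes\gamma^{-1}$ on $H\otimes\C$, it becomes $\C$-linear and carries $\gamma(\mu)$ to $\mu'$. Correcting by an element of $G(\C)$, we obtain a $\C$-linear isomorphism $\phi:H_\C\to H'_\C$ of bigraded algebras with $\phi(\omega)=\omega'$.

Any such isomorphism preserves $Q$, so its adjoint is $\bar\phi^{-1}$. The element $g:=\bar\phi^{-1}\phi\in G(\C)$ is positive and self-adjoint. So $g^{-1/2}$ lies in the Zariski closure of the group generated by $g$; in particular it lies in $G(\C)$ and preserves the bigrading. Then $\phi g^{-1/2}$ is an isomorphism of the same kind, and it is unitary. It thus equals its complex conjugate, and is defined over $\R$.
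\end{proof}

For example, $z^3-2$ is irreducible over the compositum of all CM fields. Hence real cohomology never separates the two infinite places of $\Q(\sqrt[3]2)$ on a smooth projective variety, whereas integral cohomology separates them on a simply connected threefold.

\end{document}
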